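\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\clB}{\mathcal{B}}
\newcommand{\clC}{\mathcal{C}}
\newcommand{\clF}{\mathcal{F}}
\newcommand{\clG}{\mathcal{G}}
\newcommand{\clT}{\mathcal{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\cathd}[1]{\mathsf{Cat}_{\mathsf{hd}}^{#1}}
\newcommand{\catwg}[1]{\mathsf{Cat}_{\mathsf{wg}}^{#1}}
\newcommand{\tawg}[1]{\mathsf{Ta}_{\mathsf{wg}}^{#1}}
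\newcommand{\ta}[1]{\mathsf{Ta}^{#1}}
\newcommand{\wk}[1]{\mathcal{C}at_{#1}}
\newcommand{\p}[1]{p^{(#1)}}
\newcommand{\hc}{\mathbin{|}}
\newcommand{\vc}{\mathbin{/}}
\newcommand{\rw}{\rightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Finite weak $n$-categories and their rigidification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$n$-fold category, weak $n$-category, weak globularity, Eckmann--Hilton argument, braided monoidal category}
\subjclass[2020]{18N20, 18N10, 18M15}

\begin{abstract}
Every weak $n$-category can be rigidified to a weakly globular $n$-fold category. We show that for $n\geq 3$ this process is necessarily infinite: if the $n$-fold category has finitely many $1$-cells, the braid groups act on the powers of each endomorphism of an identity through their abelianizations. We prove that all finite $(n,r)$-categories have finite rigidifications exactly when $n\leq 2$ or $r\leq 1$. We also prove that the double delooping of a finite symmetric monoidal category has a finite rigidification exactly when all its objects satisfy Voevodsky's cyclic permutation condition.
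\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In this paper we determine the dimensions in which weak $n$-categories can be rigidified without leaving the world of finite structures. The obstruction we find is a new form of the Eckmann--Hilton argument, which applies to strict double categories with finitely many $1$-cells.

For $n\geq 3$ a weak $n$-category need not be equivalent to a strict one \cite{GPS}. The $2$-cells from an identity $1$-cell to itself form a braided monoidal category, and in a strict $n$-category the argument of Eckmann and Hilton \cite{EH} makes this braiding trivial. Any model of weak $n$-categories has to escape that argument.

The model $\ta{n}$ of Tamsamani and Simpson \cite{Ta}, \cite{Simp} does so by weakening the compositions. Paoli's weakly globular $n$-fold categories $\catwg{n}$ keep all compositions strict and replace the sets of cells by homotopically discrete structures, so that a cell can have many representatives. Both models lie in the category $\tawg{n}$ of weakly globular Tamsamani $n$-categories. Paoli's rigidification theorem \cite[Theorem 7.4]{Pa} gives a functor
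\begin{equation*}
 Q_n:\tawg{n}\rw\catwg{n}
\end{equation*}
with natural $n$-equivalences $Q_nX\rw X$. It leads to the equivalence of the three models after localization \cite{PaBook}.

It is natural to ask how many representatives are needed. The functor $Q_n$ strictifies pseudo-functors on an infinite category, and it turns finite objects into infinite ones. In two basic cases there are better constructions. The Yoneda embedding turns a finite bicategory into a finite strict $2$-category, and Ellis \cite{El} showed that connected $n$-types with finite homotopy groups have finite algebraic models. A finite $n$-fold category is a finite list of multiplication tables with no coherence data, so a general result of this kind would reduce finite higher categories to finite strict algebra.

Our main result, Theorem \ref{the-main}, shows that no such general result exists. Let $X\in\catwg{n}$ with $n\geq 3$, and suppose only that the homotopically discrete structures $X_0$ and $X_{1,0}$ are finite. We prove that for every $2$-cell $a$ from an identity to itself the braiding satisfies
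\begin{equation}\label{eq-abelian}
 c_{a,a}\otimes 1_a=1_a\otimes c_{a,a}\;.
\end{equation}
This equation fails for finite sets under disjoint union, and in every nonzero additive braided monoidal category. It already fails in a symmetric monoidal groupoid with eleven morphisms. In all these cases weak globularity has to be infinite.

We complement this with two converses. Theorem \ref{the-dichotomy} states that every finite $(n,r)$-category is equivalent to a finite weakly globular $n$-fold category if and only if
\begin{equation*}
 n\leq 2\qquad\text{or}\qquad r\leq 1\;.
\end{equation*}
Theorem \ref{the-symmetric} states that for a finite symmetric monoidal category, viewed as a weak $3$-category, equation \eqref{eq-abelian} is the only obstruction. In this case \eqref{eq-abelian} says that the cyclic permutation of $a^{\otimes 3}$ is the identity. This is the condition which Voevodsky used in order to invert an object of a symmetric monoidal category \cite[\S 4]{Voe}.

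The closest earlier result is due to Kock \cite{Ko}. By sliding tiles in a double semigroup, he showed that two strictly associative products on a category with strict interchange give a symmetry with $c_{a,a}=1$, even when the units are weak. This corresponds to having a single $1$-cell. With finitely many $1$-cells the conclusion has to be different, since every finite braided $2$-group has a finite model. There are also two new difficulties: most pairs of squares are not composable, and the boundary of a square can detect that it contains $a$.

We deal with the first difficulty using ergodic theory. We scatter copies of $a$ at random in the plane, and choose representatives in a way that is invariant under translations and under the map $(x,y)\mapsto(x/2,2y)$. Recurrence then produces a periodic tiling by representatives of the identity, in which a representative of $a$ sits as a dislocation. We deal with the second by a sliding argument in the spirit of Kock's, applied to three such dislocations.

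The plan of the paper is the following. Section \ref{sec-prelim} collects background on double categories, braidings and invariant measures. In Section \ref{sec-wg} we recall weakly globular $n$-fold categories and extract from each of them a labelled double category. Section \ref{sec-tilings} constructs the periodic tiling (Proposition \ref{pro-dislocation}), and Section \ref{sec-EH} uses it to prove \eqref{eq-abelian} for labelled double categories (Theorem \ref{the-EH}). In Section \ref{sec-models} we construct finite models. The main theorems are deduced in Section \ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

In this section we fix our conventions on double categories, describe their relation to braided monoidal categories, and list the facts from ergodic theory that we need.

\subsection{Double categories}

We call the $1$-cells of a double category \emph{edges} and compose them in diagrammatic order. Horizontal edges point to the right and vertical edges point upwards. For squares $s,t$ we write $s\hc t$ for the composite with $t$ to the right of $s$, and $s\vc t$ for the composite with $t$ \emph{above} $s$. A \emph{$(k,l)$-grid} is a composable array of squares with $k$ columns and $l$ rows. The grids form the double nerve.

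For a category $H$ we denote by $H^\times$ the maximal subgroupoid of its idempotent completion. Its objects are the idempotents of $H$. A morphism $\varepsilon\rw\varepsilon'$ is an arrow $h=\varepsilon h\varepsilon'$ for which there is $g=\varepsilon' g\varepsilon$ with $hg=\varepsilon$ and $gh=\varepsilon'$. The identity of $\varepsilon$ is $\varepsilon$ itself, which need not be an identity of $H$.

\subsection{Braidings and labellings}\label{sbs-braid}

Let $\clB$ be a braided monoidal category with unit $I$ and braiding $c$. We may and do assume that $\clB$ is strict monoidal.

\begin{definition}
An object $a$ of $\clB$ is \emph{abelian} if the automorphisms $\sigma_1=c_{a,a}\otimes 1$ and $\sigma_2=1\otimes c_{a,a}$ of $a^{\otimes 3}$ are equal.
\end{definition}

Equivalently, for each $k$ the braid group acts on $a^{\otimes k}$ through its abelianization.

\begin{definition}\label{def-label}
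A \emph{labelling} of a double category $D$ in $\clB$ consists of an object $\phi s$ of $\clB$ for each square $s$, and isomorphisms
\begin{equation*}
 \mu_{s,t}:\phi s\otimes\phi t\rw\phi(s\hc t),\qquad \nu_{s,t}:\phi s\otimes\phi t\rw\phi(s\vc t)
\end{equation*}
whenever the composites are defined, such that
\begin{itemize}
\item[a)] $\mu_{s\hc t,u}\circ(\mu_{s,t}\otimes 1)=\mu_{s,t\hc u}\circ(1\otimes\mu_{t,u})$, and similarly for $\nu$.
\item[b)] For each $(2,2)$-grid with lower row $s,t$ and upper row $s',t'$,
\begin{multline*}
 \nu_{s\hc t,\,s'\hc t'}\circ(\mu_{s,t}\otimes\mu_{s',t'})\\
 =\mu_{s\vc s',\,t\vc t'}\circ(\nu_{s,s'}\otimes\nu_{t,t'})\circ(1\otimes c_{\phi t,\phi s'}\otimes 1)\;.
\end{multline*}
\end{itemize}
The labelling is \emph{full} if every finite matrix of objects of $\clB$ is entrywise isomorphic to the matrix of labels of some grid.
\end{definition}

A bisimplicial category $\Omega$ is \emph{special} if the Segal maps $\Omega_{k,l}\rw\Omega_{1,1}^{\,kl}$ are equivalences for all $k,l\geq 0$. It is then a homotopy coherent monoid in monoids in categories. Such objects are equivalent to braided monoidal categories, see \cite[\S 5]{JS} and \cite[Theorem 5.1.2.2, Example 5.1.2.4]{HA}. Explicitly, $\Omega$ \emph{corresponds to} $\clB$ when it is pseudo-naturally equivalent to the pseudo-functor $(k,l)\mapsto\clB^{kl}$. The inner faces of the latter tensor together adjacent columns or rows, and the two kinds of faces commute by means of $1\otimes c\otimes 1$.

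\begin{lemma}\label{lem-label}
Let $\Omega$ be a special bisimplicial category corresponding to $\clB$. If the objects of $\Omega$ form the double nerve of a double category $D$, then $D$ has a full labelling in $\clB$.
\end{lemma}
\begin{proof}
The $(1,1)$-component of the pseudo-natural equivalence gives $\phi$. Its pseudo-naturality isomorphisms for the three faces in degree $(2,1)$ give $\mu$, and those in degree $(1,2)$ give $\nu$. Their coherence in degrees $(3,1)$, $(1,3)$ and $(2,2)$ gives a) and b). The labelling is full because each $\Omega_{k,l}\rw\clB^{kl}$ is essentially surjective.
\end{proof}

\subsection{Invariant measures}\label{sbs-measure}

We use three classical theorems, see for instance \cite{EFHN}.
\begin{itemize}
\item[i)] \textsl{Markov--Kakutani.} Commuting continuous affine self-maps of a nonempty compact convex set of measures have a common fixed point.
\item[ii)] \textsl{Poincar\'e recurrence.} Under a measure preserving map $\theta$ of a probability space, almost every point of an event returns to that event.
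\item[iii)] \textsl{Mean ergodic theorem.} For an event $U$, the averages $\frac1k\sum_{i<k}1_U\circ\theta^i$ converge in $L^2$ to the conditional expectation of $1_U$ on the $\theta$-invariant events. In particular the limit is positive almost everywhere on $U$.
\end{itemize}

\section{Weakly globular $n$-fold categories and their braidings}\label{sec-wg}

In this section we recall the definitions of \cite{Pa} and say what we mean by a finite model. We then show in Proposition \ref{pro-double} that a weakly globular $n$-fold category gives rise to a double category with a full labelling.

\subsection{Weak globularity}

We regard $n$-fold categories as $(n-1)$-simplicial categories. Let $p:\Cat\rw\Set$ take isomorphism classes of objects. Write $\p{n}$ for $p$ applied levelwise, and $\p{j,n}=\p{j}\cdots\p{n}$, an empty composite being the identity.

The category $\cathd{1}$ consists of the equivalence relations. For $n>1$, an object of $\cathd{n}$ is a simplicial object $X$ in $\cathd{n-1}$ with invertible Segal maps such that $\p{n}X\in\cathd{n-1}$. It comes with a map $\gamma:X\rw X^d$ to the set $X^d=\p{1,n}X$.

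\begin{definition}[\cite{Pa}]
Put $\tawg{1}=\catwg{1}=\Cat$, with the equivalences of categories as $1$-equivalences. For $n>1$, an object of $\tawg{n}$ is a simplicial object $X$ in $\tawg{n-1}$ such that
\begin{itemize}
\item[a)] $X_0\in\cathd{n-1}$.
\item[b)] The induced Segal maps $X_k\rw X_1\times_{X_0^d}\cdots\times_{X_0^d}X_1$ are $(n-1)$-equivalences.
\end{itemize}
It belongs to $\catwg{n}$ if moreover
\begin{itemize}
\item[c)] The Segal maps $X_k\rw X_1\times_{X_0}\cdots\times_{X_0}X_1$ are isomorphisms.
\item[d)] Each $X_k$, as well as $\p{n}X$, belongs to $\catwg{n-1}$.
\end{itemize}
For $x,y\in X_0^d$ let $X(x,y)$ be the fibre of $X_1$ over $(x,y)$. A map $f$ is an \emph{$n$-equivalence} if all $f(x,y)$ and $\p{n}f$ are $(n-1)$-equivalences.
\end{definition}

By \cite[Proposition 4.11]{Pa}, the condition on $\p{n}f$ can be replaced by the surjectivity of $\p{1,n}f$. For $X\in\cathd{n}$ the map $\gamma$ is an $n$-equivalence \cite{PaBook}. We put $\cathd{0}=\catwg{0}=\Set$.

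\subsection{Finite models}\label{sbs-models}

Let $\wk{0}=\Set$, and let $\wk{n}$ be the $\infty$-category of $\infty$-categories enriched in $\wk{n-1}$ \cite[\S 6.1]{GH}. We call its objects \emph{weak $n$-categories}. An \emph{$(n,r)$-category} is a weak $n$-category whose cells of dimension greater than $r$ are invertible.

Consider a simplicial object in $\wk{n-1}$ which is a set in degree $0$ and whose Segal maps are equivalences. It amounts to an enriched $\infty$-category with that set of objects \cite[Theorem 7.5]{Ha}, so it presents an object of $\wk{n}$. This construction preserves coproducts and finite products, and inverts exactly the fully faithful and essentially surjective maps \cite[\S 5]{GH}. We can therefore define
\begin{equation*}
 R:\tawg{n}\rw\wk{n}
\end{equation*}
by induction, letting $RX$ be presented by $k\mapsto RX_k$. The same induction shows that $R$ preserves coproducts and fibre products over sets, that $RX$ has hom-objects $R(X(x,y))$ and homotopy category $\p{2,n}X$, and that $Rf$ is an equivalence if and only if $f$ is an $n$-equivalence.

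\begin{definition}
A \emph{model} of a weak $n$-category $\clC$ is an object $X\in\catwg{n}$ with $RX\simeq\clC$. An object of $\tawg{n}$ is \emph{finite} if every set in its multinerve is finite. A weak $n$-category is \emph{finite} if it has finitely many equivalence classes of objects and its hom-objects are finite, starting from finite sets when $n=0$.
\end{definition}

Let $x$ be an object of a weak $n$-category $\clC$, with $n\geq 3$. The endomorphisms of $x$ form a monoid in $\wk{n-1}$, and the endomorphisms of its unit form a monoid in monoids in $\wk{n-2}$. The homotopy category of the latter is a braided monoidal category
\begin{equation*}
 \clB(\clC,x)\;,
\end{equation*}
which is invariant under equivalences of the pair $(\clC,x)$. Conversely, a braided monoidal category $\clB$ has a double delooping $B^2\clB\in\wk{3}$, presented by $(k,l)\mapsto\clB^{kl}$, and $\clB(B^2\clB,*)\simeq\clB$. We also regard $B^2\clB$ as a weak $n$-category for each $n\geq 3$.

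\begin{proposition}\label{pro-double}
Let $X\in\catwg{n}$ with $n\geq 3$, and let $x$ be an object of $RX$. There is a double category $D$ with a full labelling in $\clB(RX,x)$, which has finitely many edges if $X_0$ and $X_{1,0}$ are finite.
\end{proposition}
\begin{proof}
Let $Y=\p{4,n}X\in\catwg{3}$, so that $Y_{k,l}$ is the homotopy category of $RX_{k,l}$. Represent $x$ by an object $o$ of $Y_{0,0}$, and let $o_k\in Y_{k,0}$ be its degeneracy. Let $\Omega_{k,l}\subset Y_{k,l}$ be the full subcategory of objects whose $l+1$ images in $Y_{k,0}$ are isomorphic to $o_k$. These form a bisimplicial category.

We check that $\Omega$ is special. The category $\Omega_{k,0}$ is one class of an equivalence relation, so it is contractible. The induced Segal equivalences of $Y_k$ restrict to equivalences $\Omega_{k,l}\rw\Omega_{k,1}^{\,l}$. Further, $\Omega_{k,1}=Y_k(o_k,o_k)$. Since the induced Segal maps of $Y$ and the map $Y_0\rw Y_0^d$ are $2$-equivalences, $\Omega_{k,1}\rw\Omega_{1,1}^{\,k}$ is an equivalence for all $k\geq 0$.

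The fibres of the $RX_k$ over $(x,\ldots,x)$ form the endomorphism monoid of $x$, with unit given by the $o_k$. The simplicial category $\Omega_{k,\bullet}$ is obtained from the endomorphism monoid of $o_k$ by passing to homotopy categories. Hence $\Omega$ corresponds to $\clB(RX,x)$.

The objects of $Y$ form the double nerve of a double category. An object of $Y_{k,0}=Y_{1,0}\times_{Y_{0,0}}\cdots\times_{Y_{0,0}}Y_{1,0}$ is isomorphic to $o_k$ as soon as its components are isomorphic to $o_1$, because parallel morphisms of $Y_{0,0}$ are equal. So the objects of $\Omega$ form the double nerve of a double subcategory $D$, and Lemma \ref{lem-label} applies. The edges of $D$ are objects of $Y_{0,1}$ and $Y_{1,0}$, which proves the last claim.
\end{proof}

\section{Periodic tilings with a dislocation}\label{sec-tilings}

In this section and the next, $D$ is a double category whose categories $H$ and $V$ of horizontal and vertical edges are finite. It may have infinitely many squares. We fix a full labelling of $D$ in $\clB$ and an object $a$ of $\clB$. The goal of this section is Proposition \ref{pro-dislocation}.

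A square is \emph{vacant} if its label is isomorphic to $I$, and \emph{occupied} if its label is isomorphic to $a$. A \emph{frame} is a quadruple $(h,v,h',v')$ of edges with matching endpoints, listed in the order bottom, right, top, left. A frame is vacant (resp.\ occupied) if it is the boundary of some vacant (resp.\ occupied) square; it may be both. A composite of vacant frames is vacant, and a composite of one occupied frame with vacant ones is occupied.

\subsection{Random fields}

\begin{definition}
A \emph{field} $\omega$ assigns an object of $D$ to each point of $\bQ^2$, and a horizontal (resp.\ vertical) edge $\omega(z,z')$ between these objects to each pair $z<z'$ on a horizontal (resp.\ vertical) line, in such a way that
\begin{equation}\label{eq-cocycle}
 \omega(z,z')\,\omega(z',z'')=\omega(z,z'')\;.
\end{equation}
\end{definition}

The fields form a compact metrizable space $\Phi$, and a field assigns a frame to each rational rectangle. Let $G$ be the group generated by the rational translations and by
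\begin{equation*}
 \theta(x,y)=(x/2,2y)\;.
\end{equation*}
It acts continuously on $\Phi$.

\begin{lemma}\label{lem-measure}
There is a $G$-invariant probability measure $\bP$ on $\Phi$ for which the frame of any rational rectangle of area $t$ is vacant with probability at least $e^{-t}$, and occupied with probability at least $te^{-t}$.
\end{lemma}
\begin{proof}
The events in question are open and closed. So the probability measures satisfying the inequalities form a compact convex set $M$ in the weak topology. It is preserved by $G$, since $G$ preserves area.

We show that $M$ is not empty. Divide $[-k,k]^2$ into cells of side $1/k!$, and mark each cell independently with probability equal to its area. For each pattern of marks, fullness gives a grid which is occupied at the marked cells and vacant elsewhere. Extend it to a field using identity edges, by pulling back along an order preserving retraction of $\bQ$ onto the coordinates of the grid. This defines a measure $\bP_k$ on $\Phi$. The number of marked cells in a fixed rational rectangle of area $t$ converges in law to a Poisson variable of mean $t$. Hence every limit point of the $\bP_k$ lies in $M$.

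By the Markov--Kakutani theorem, the translation invariant measures in $M$ form a nonempty compact convex set. This set is preserved by $\theta$, so by the same theorem it contains a fixed point of $\theta$.
\end{proof}

We fix such a measure. Since $G$ is countable, we are free to discard null sets of fields without losing invariance.

The proof of the next lemma combines invariance with a standard argument on Green's relations \cite{Gr}.

\begin{lemma}\label{lem-groupoid}
For almost every field there are idempotents $\varepsilon(z)\in H$ and $\eta(z)\in V$, for $z\in\bQ^2$, such that each horizontal edge $\omega(z,z')$ is a morphism $\varepsilon(z)\rw\varepsilon(z')$ of $H^\times$ and each vertical edge $\omega(z,z')$ is a morphism $\eta(z)\rw\eta(z')$ of $V^\times$. They depend measurably and $G$-equivariantly on the field.
\end{lemma}
\begin{proof}
We treat a horizontal line, the vertical case being the same. The finite set $\omega(z,z')H$ decreases as $z'$ moves to the right. By invariance, the law of its cardinality does not change when the distance from $z$ to $z'$ is doubled. So almost surely this set does not depend on $z'>z$; call it $\mathfrak r(z)$. In the same way $\mathfrak l(z')=H\omega(z,z')$ does not depend on $z<z'$.

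By Poincar\'e recurrence, for each $z$ there is almost surely a point $z'>z$ with $\mathfrak r(z')=\mathfrak r(z)$ and $\mathfrak l(z')=\mathfrak l(z)$. Then $u=\omega(z,z')$ is an endomorphism, and \eqref{eq-cocycle} gives
\begin{equation*}
 uH=\mathfrak r(z)=u\,\mathfrak r(z),\qquad Hu=\mathfrak l(z)=\mathfrak l(z)\,u\;.
\end{equation*}
Some positive power $\varepsilon$ of $u$ is idempotent, and it satisfies $\varepsilon H=\mathfrak r(z)$ and $H\varepsilon=\mathfrak l(z)$. If $\varepsilon'$ is another idempotent with these properties then $\varepsilon=\varepsilon\varepsilon'=\varepsilon'$. So $\varepsilon(z)=\varepsilon$ is well defined, measurable and equivariant.

Finally, any edge $h=\omega(z,z')$ satisfies $hH=\varepsilon(z)H$ and $Hh=H\varepsilon(z')$. Thus $h=\varepsilon(z)h\varepsilon(z')$, and $h$ has a left and a right inverse in the idempotent completion.
\end{proof}

Using identities and inverses in $H^\times$ and $V^\times$, we extend $\omega$ to all ordered pairs of points of each horizontal or vertical line. Equation \eqref{eq-cocycle} continues to hold.

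\subsection{States and tiles}

We will need to combine edges which come from different parts of a field. For this we record what can be seen from a point.

\begin{definition}
The \emph{$0$-type} of a point $z$ in a field is $\kappa_0(z)=(\varepsilon(z),\eta(z))$. Suppose that $\kappa_m$ is defined. For $z,z'$ on a horizontal or vertical line, the \emph{$m$-edge} from $z$ to $z'$ is
\begin{equation*}
 (\kappa_m(z),\,\omega(z,z'),\,\kappa_m(z'))\;.
\end{equation*}
The \emph{$(m+1)$-type} $\kappa_{m+1}(z)$ consists of $\kappa_m(z)$, the set of horizontal $m$-edges from $z$, and the set of vertical $m$-edges from $z$.
\end{definition}

For each $m$ there are finitely many $m$-types and $m$-edges. After discarding a null set, any of them that occurs in some field occurs with positive probability.

A \emph{state} is a sequence $p=(p_m)$ of occurring $m$-types such that $p_m$ is the first component of $p_{m+1}$. A \emph{horizontal arrow} $p\rw q$ is an edge $h\in H$ such that the $m$-edge $(p_m,h,q_m)$ occurs for every $m$. Vertical arrows are defined likewise. Each point of a field has a state, and each $\omega(z,z')$ is an arrow.

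The inverse of an arrow is clearly an arrow. So is the composite of two horizontal arrows $h:p\rw q$ and $h':q\rw r$. Indeed, choose $z,z'$ with $(m+1)$-edge $(p_{m+1},h,q_{m+1})$. The type $q_{m+1}$ records the $m$-edge $(q_m,h',r_m)$, so this is the $m$-edge from $z'$ to some $z''$. Then $(p_m,hh',r_m)$ is the $m$-edge from $z$ to $z''$. The same holds for vertical arrows.

\begin{definition}
A \emph{tile} is a frame together with a pair of idempotents $(\varepsilon,\eta)$ at each corner, such that its edges are morphisms of $H^\times$ and $V^\times$ between the corresponding idempotents. A \emph{side} of a tile is one of its edges together with the data at its two ends. A probability measure on the set of tiles is \emph{balanced} if the left and right sides have the same law, and so do the top and bottom sides.

Let $\clT$ be the closure under both compositions of the set of tiles which have positive mass for some balanced measure concentrated on vacant tiles.
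\end{definition}

The tiles form a finite double groupoid. We write $1$ for the identities of $H^\times$ and $V^\times$. Thus the horizontal inverse of $(h,v,h',v')$ is $(h^{-1},v',h'^{-1},v)$, and the vertical identity on $h$ is $(h,1,h,1)$.

\begin{lemma}\label{lem-tiles}
The tiles in $\clT$ are vacant, and $\clT$ is closed under both inverses. If $h$ is the top or bottom side of a tile in $\clT$, then $(h,1,h,1)\in\clT$.
\end{lemma}
\begin{proof}
The first claim is clear. Take a balanced measure concentrated on vacant tiles, and regard each tile of positive mass as a directed edge from its left side to its right side. In this finite weighted graph the inflow at each vertex equals the outflow, so every edge $t$ lies on a directed cycle. The composite around the cycle has finite order. Hence the horizontal inverse of $t$ is a composite of tiles of the cycle, and lies in $\clT$. The same argument applies vertically. An inverse of a composite is a composite of inverses, so $\clT$ is closed under inverses. The last claim follows by composing a tile with its vertical inverse.
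\end{proof}

\begin{lemma}\label{lem-fill}
Let $h:p\rw q$ be a horizontal arrow and $v:p\rw r$ a vertical arrow. There are a state $s$, a vertical arrow $v':q\rw s$ and a horizontal arrow $h':r\rw s$ such that the tile $(h,v',h',v)$, with corners $p_0,q_0,s_0,r_0$, is in $\clT$.
\end{lemma}
\begin{proof}
Fix $m$. With positive probability the origin has type $p_{m+1}$. In this event $(p_m,h,q_m)$ and $(p_m,v,r_m)$ are $m$-edges from the origin to some points $z$ and $z'$.

We can almost surely take $z$ to the right of the origin. To see this, call two points of a coset $z+\bZ\times\{0\}$ equivalent if they have the same $m$-type and the edge between them is $1$. The number of classes is bounded independently of the field, and hence so is the number of points which are rightmost in their class. By invariance all points of the coset have the same probability of being rightmost, so this probability is zero. Thus $z$ can be replaced by an equivalent point far to the right. Likewise we can take $z'$ above the origin.

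Since $\bQ$ is countable, there are rational numbers $\ell,\ell'>0$ with $\bP(U_0\cap U'_0)>0$, where
\begin{align*}
 U_i&=\{\text{the $m$-edge from $0$ to $(2^{-i}\ell,0)$ is $(p_m,h,q_m)$}\},\\
 U'_j&=\{\text{the $m$-edge from $0$ to $(0,2^{-j}\ell')$ is $(p_m,v,r_m)$}\}.
\end{align*}
These events are the successive images of $U_0$ under $\theta$ and of $U'_0$ under $\theta^{-1}$. By the mean ergodic theorem the averages of their indicator functions converge in $L^2$ to functions $f,f'\geq 0$, both positive almost everywhere on $U_0\cap U'_0$. Therefore
\begin{equation}\label{eq-positive}
 \lim_{k\rw\infty}\frac{1}{k^2}\sum_{0\leq i,j<k}\bP(U_i\cap U'_j)=\int ff'\,d\bP>0\;.
\end{equation}

Choose $0\leq i,j<k$ uniformly and independently of the field, and let $\rho_k$ be the joint law of the four $m$-edges around the rectangle $[0,2^{-i}\ell]\times[0,2^{-j}\ell']$. Let $\rho$ be a limit point of these measures on a finite set. The measure on tiles induced by $\rho$ is balanced, by translation invariance. It is concentrated on vacant tiles by Lemma \ref{lem-measure}, since the mean area of the rectangle tends to $0$. By \eqref{eq-positive}, $\rho$ gives positive mass to a quadruple with bottom $(p_m,h,q_m)$ and left side $(p_m,v,r_m)$.

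We conclude that there is a triple $(s_m,v',h')$ for which $(q_m,v',s_m)$ and $(r_m,h',s_m)$ occur and $(h,v',h',v)\in\clT$. As $m$ varies, the sets of such triples form an inverse system of nonempty finite sets. Any element of its limit has the required properties.
\end{proof}

\subsection{The dislocation}

Given a grid of squares on the unit cells of $\bZ^2$ and integers $s<t$, write $h(s,t;y)$ for the composite edge from $(s,y)$ to $(t,y)$, and $v(x;s,t)$ for the composite edge from $(x,s)$ to $(x,t)$.

\begin{proposition}\label{pro-dislocation}
There are an integer $N\geq 20$, vacant squares $\tau_k$ for $k\in\bZ/N$, and an occupied square $\alpha$ such that
\begin{itemize}
\item[a)] Placing $\tau_{y-x}$ on the cell $[x,x+1]\times[y,y+1]$ gives a grid.
\item[b)] The edges $h(s,t;y)$ and $v(x;s,t)$ of this grid depend only on the residues of their arguments modulo $N$.
\item[c)] The boundary of $\alpha$ is
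\begin{equation*}
 \bigl(h(0,1;0),\;v(1;0,1),\;h(0,N;0),\;v(0;0,N)\bigr)\;.
\end{equation*}
\end{itemize}
\end{proposition}
\begin{proof}
Call a pair $(h,v)$ a \emph{loop} if $h:p\rw q$ is a horizontal arrow, $v:q\rw p$ is a vertical arrow, and the tile $(h,v,1,1)$ is occupied.

We first show that a loop exists. By Lemma \ref{lem-measure}, some field assigns to the unit square an occupied tile $(h_1,v_1,h_2,v_2)$. Its edges are arrows between the states of its corners. Lemma \ref{lem-fill}, applied to $h_2$ and $v_2^{-1}$, gives a tile $(h_2,v_3,h_3,v_2^{-1})\in\clT$. Placing it on top, we obtain the occupied tile $(h_1,v_1v_3,h_3,1)$. By Lemma \ref{lem-tiles},
\begin{equation*}
 (h_3^{-1},1,h_3^{-1},1)\hc(h_1,v_1v_3,h_3,1)=(h_3^{-1}h_1,\,v_1v_3,\,1,\,1)
\end{equation*}
is occupied as well. So $(h_3^{-1}h_1,v_1v_3)$ is a loop.

Now let $(h,v)$ be any loop. Apply Lemma \ref{lem-fill} to $h^{-1}$ and $v$ and take the horizontal inverse. This gives arrows $h':s\rw p$ and $v':p\rw s$ with $(h,v,h',v')\in\clT$. In the composite
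\begin{equation*}
 (h',1,h',1)\hc(h,v,1,1)\hc(h^{-1},v',h'^{-1},v)=(h',v',1,1)
\end{equation*}
the outer factors are in $\clT$ and the middle one is occupied. Hence $(h',v')$ is again a loop.

Iterating, we obtain a sequence of loops, which we now denote by $(h_k,v_k)$, such that $(h_k,v_k,h_{k+1},v_{k+1})\in\clT$. There are finitely many sides. So after dropping an initial segment there is $m>0$ for which $h_m=h_0$ and $v_m=v_0$ as sides. For $k\in\bZ/m$ choose a vacant square $\tau_k$ with boundary $(h_k,v_k,h_{k+1},v_{k+1})$. The top of $\tau_k$ is the bottom of $\tau_{k+1}$, and the right side of $\tau_k$ is the left side of $\tau_{k-1}$. This proves a).

Any $m$ consecutive edges on a line of the grid compose to an automorphism in one of the finite groupoids $H^\times$, $V^\times$. So there is a multiple $N\geq 20$ of $m$ such that any $N$ consecutive edges compose to $1$. This proves b). For c), let $\alpha$ be an occupied square with boundary $(h_0,v_0,1,1)$.
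\end{proof}

\section{The Eckmann--Hilton argument with finitely many edges}\label{sec-EH}

In this section we prove that $a$ is abelian (Theorem \ref{the-EH}). We compose three copies of $\alpha$ with parts of the periodic grid of Proposition \ref{pro-dislocation}. We then rewrite the composite in two ways which lead to the same expression, one realizing $\sigma_1$ and the other $\sigma_2$.

\subsection{Surrounding the dislocation}

A \emph{profile} is a function $\beta:\bZ\rw\bZ$ which is constant modulo $N$. We think of $\beta(i)$ as a height over the interval $[i,i+1]$, and regard integers as constant profiles. Put
\begin{equation*}
 \delta=(1,1),\qquad (T\beta)(i)=\beta(i-1)+1\;.
\end{equation*}
Thus $T$ is translation by $\delta$. The periodic grid is invariant under the lattice $\Lambda=\{(x,y)\in\bZ^2: x\equiv y \bmod N\}$, which contains $\delta$.

For integers $s<t$ and profiles $\beta<\lambda$, compose vertically the squares of the grid over $[i,i+1]$ between the heights $\beta(i)$ and $\lambda(i)$, for each $s\leq i<t$. By Proposition \ref{pro-dislocation} b) these columns are horizontally composable. We denote their composite by
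\begin{equation*}
 F(s,t;\beta,\lambda)\;.
\end{equation*}
It is a vacant square. By associativity and interchange, adjacent squares of this form compose in either direction to the square of their union.

\begin{definition}
Let $z=(x,y)\in\Lambda$. Let $s,t$ be integers with $t-s\geq 2$, assume $|s|,|t|,|x|\leq 9$, and let $\beta<y$ and $\lambda>y+N$ be profiles. Define
\begin{align*}
 M_z(s,t)&=F(s-N,x;y,y+N)\hc\alpha\hc F(x+1,t+N;y,y+N+1),\\
 A_z(s,t;\beta,\lambda)&=F(s,t;\beta,y)\vc M_z(s,t)\vc F(s,t-1;y+N,\lambda).
\end{align*}
\end{definition}

The first composite exists by Proposition \ref{pro-dislocation} b), c) and $\Lambda$-invariance. Its bottom edge is $h(s,t;y)$. Its top edge is $h(s,t-1;y)$, because $h(x+1,t+N;y+1)=h(x,t+N-1;y)$. So the second composite exists too, and it is an occupied square.

Note that $x$ need not lie between $s$ and $t$; this is the purpose of the extra length $N$ at both ends of $M_z(s,t)$. Note also that $A_z(s,t;\beta,\lambda)$ involves only the values of $\beta$ on $[s,t)$ and those of $\lambda$ on $[s,t-1)$.

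\begin{lemma}\label{lem-rules}
The following hold whenever their terms are defined.
\begin{itemize}
\item[a)] $F(r,s;\beta,\lambda)\hc A_z(s,t;\beta,\lambda)=A_z(r,t;\beta,\lambda)$.
\item[b)] $A_z(s,t;\beta,\lambda)\hc F(t,u;\beta,T\lambda)=A_z(s,u;\beta,\lambda)$.
\item[c)] $F(s,t;\beta,\chi)\vc A_z(s,t;\chi,\lambda)=A_z(s,t;\beta,\lambda)$.
\item[d)] $A_z(s,t;\beta,\chi)\vc F(s,t-1;\chi,\lambda)=A_z(s,t;\beta,\lambda)$.
\item[e)] $A_{z+\delta}(s+1,t+1;T\beta,T\lambda)=A_z(s,t;\beta,\lambda)$.
\item[f)] $A_{z+(0,N)}(s,t;\beta+N,\lambda+N)=A_z(s,t;\beta,\lambda)$.
\end{itemize}
\end{lemma}
\begin{proof}
Parts c) and d) are immediate, and e) and f) follow from $\Lambda$-invariance. For b), cut $F(t,u;\beta,T\lambda)$ at the heights $y$ and $y+N+1$. By $\Lambda$-invariance its three layers are
\begin{gather*}
 F(t,u;\beta,y),\qquad F(t+N,u+N;y,y+N+1),\\
 F(t-1,u-1;y+N,\lambda)\;.
\end{gather*}
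These extend the three layers of $A_z(s,t;\beta,\lambda)$ to those of $A_z(s,u;\beta,\lambda)$, so b) follows by interchange. For a), cut at the heights $y$ and $y+N$, and translate the middle layer by $(-N,0)$.
\end{proof}

\subsection{Exchanging dislocations}

If $a\cong I$ then $a$ is abelian, so assume $a\not\cong I$. By transporting the labelling along isomorphisms, we may assume that vacant squares have label $I$ and occupied squares have label $a$.

\begin{notation}
For parallel morphisms $f,g$ with source $a^{\otimes k}$, write $f\equiv g$ if $f=g\circ(u_1\otimes\cdots\otimes u_k)$ for some $u_i\in\Aut(a)$. This equivalence relation is preserved by tensor products and by postcomposition. By naturality of $c$, it is also preserved by precomposition with braids.
\end{notation}

For a composable pair consisting of one occupied and one vacant square, $\mu$ or $\nu$ is an automorphism of $a$, hence $\equiv 1$.

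\begin{lemma}\label{lem-exchange}
Let $z=(x,y)$ and $w=(x',y')$ be in $\Lambda$, with $y\geq y'+N+2$. Suppose that the squares
\begin{alignat*}{2}
 P&=A_z(s,t;\beta,\lambda),&\qquad Q&=A_w(t,u;\beta,T\lambda),\\
 P'&=A_w(s,t;\beta,\lambda),&\qquad Q'&=A_{z+\delta}(t,u;\beta,T\lambda)
\end{alignat*}
are defined. Then $P\hc Q=P'\hc Q'$ and $\mu_{P',Q'}\equiv\mu_{P,Q}\circ c_{a,a}$.
\end{lemma}
\begin{proof}
Choose an integer $m$ with $y'+N<m<y$. Consider the two grids
\begin{gather*}
\begin{array}{|c|c|}\hline
 A_z(s,t;m,\lambda) & F(t,u-1;m,T\lambda)\\ \hline
 F(s,t;\beta,m) & A_w(t,u;\beta,m)\\ \hline
\end{array}\\[2mm]
\begin{array}{|c|c|}\hline
 F(s,t-1;m,\lambda) & A_z(t-1,u-1;m,\lambda)\\ \hline
 A_w(s,t;\beta,m) & F(t,u;\beta,m+1)\\ \hline
\end{array}
\end{gather*}
By Lemma \ref{lem-rules} a) and b), in both grids the lower row composes to $S=A_w(s,u;\beta,m)$ and the upper row to $S'=A_z(s,u-1;m,\lambda)$. By c) and d), the columns of the first grid compose to $P$ and $Q$. By e), the upper right entry of the second grid equals $A_{z+\delta}(t,u;m+1,T\lambda)$. So the columns of the second grid compose to $P'$ and $Q'$. Hence
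\begin{equation*}
 P\hc Q=S\vc S'=P'\hc Q'\;.
\end{equation*}
Now apply Definition \ref{def-label} b). For the first grid it gives $\nu_{S,S'}\equiv\mu_{P,Q}\circ c_{a,a}$. For the second it gives $\nu_{S,S'}\equiv\mu_{P',Q'}$, since $c_{I,I}=1$.
\end{proof}

For $z_1,z_2,z_3\in\Lambda$ let $W=W(z_1,z_2,z_3;\beta,\lambda)$ be the square
\begin{equation*}
 A_{z_1}(-7,t_1;\beta,\lambda)\hc A_{z_2}(t_1,t_2;\beta,T\lambda)\hc A_{z_3}(t_2,7;\beta,T^2\lambda)\;.
\end{equation*}
Iterating $\mu$ gives an isomorphism $a^{\otimes 3}\rw\phi W$. We call its class under $\equiv$ the \emph{marking} of $(z_1,z_2,z_3;\beta,\lambda)$.

Neither $W$ nor the marking depends on $t_1$ and $t_2$. Indeed, by Lemma \ref{lem-rules} a) and b), moving one of them amounts to splitting a vacant square off one factor and merging it into its neighbour. By associativity of $\mu$, such splitting and merging does not change the class.

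Lemma \ref{lem-exchange} requires one dislocation to be much higher than the other. The next lemma raises a dislocation at the cost of changing the profiles. Let $e_i:\bZ\rw\bZ$ be the indicator function of $\{i\}$.

\begin{lemma}\label{lem-raise}
Let $i\in\{1,2\}$ and $j\in\{i,i+1\}$. The square $W$ and the marking are unchanged by the substitution
\begin{equation*}
 z_j\mapsto z_j+(0,2N),\quad \beta\mapsto\beta+2N(e_{i-1}+e_i),\quad \lambda\mapsto\lambda+2Ne_{i-j}\;,
\end{equation*}
provided they are defined before and after it.
\end{lemma}
\begin{proof}
Write $W$ as a row whose $j$-th occupied factor is
\begin{equation*}
 A_{z_j}(i-1,i+1;\beta,T^{j-1}\lambda)\;.
\end{equation*}
This is done by choosing $t_1,t_2$ suitably and, if $j=1$ or $j=3$, splitting off a vacant square at that end of the row. This factor involves the profiles only through the values $\beta(i-1)$, $\beta(i)$ and $\lambda(i-j)$. The factors to its left involve only earlier values of $\beta$ and $\lambda$, and those to its right only later values. So the substitution leaves the other factors unchanged, and it leaves this one unchanged by Lemma \ref{lem-rules} f).
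\end{proof}

\begin{theorem}\label{the-EH}
If a double category with finitely many edges has a full labelling in $\clB$, then every object of $\clB$ is abelian.
\end{theorem}
\begin{proof}
We keep the notation above. Start with
\begin{equation*}
 (z_1,z_2,z_3)=(0,0,\delta),\qquad\beta=-10N,\qquad\lambda=10N\;,
\end{equation*}
and let $f$ represent the marking. Fix $i\in\{1,2\}$ and perform three steps.
\begin{itemize}
\item[1)] Raise the $i$-th dislocation, by Lemma \ref{lem-raise} with $j=i$.
\item[2)] Exchange the factors $i$ and $i+1$, by Lemma \ref{lem-exchange}.
\item[3)] Lower the dislocation which is now in position $i+1$, by Lemma \ref{lem-raise} with $j=i+1$ read backwards.
\end{itemize}
All the squares involved are defined, since the dislocations stay at heights between $0$ and $2N+1$, while the profiles stay at most $-8N$ and at least $8N$ respectively. Step 2) applies because $2N\geq 1+N+2$.

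None of the steps changes the square $W$. Steps 1) and 3) preserve the marking, and step 2) precomposes it with $\sigma_i$. The total effect on the profiles is the same for both values of $i$: $\beta$ is restored, and $\lambda$ becomes
\begin{equation*}
 \lambda'=\lambda+2Ne_0-2Ne_{-1}\;.
\end{equation*}
The total effect on the positions is $(z_i,z_{i+1})\mapsto(z_{i+1},z_i+\delta)$. For both values of $i$ this sends $(0,0,\delta)$ to $(0,\delta,\delta)$.

Thus $f\circ\sigma_1$ and $f\circ\sigma_2$ both represent the marking of $(0,\delta,\delta;\beta,\lambda')$. Since $f$ is invertible,
\begin{equation*}
 \sigma_1=\sigma_2\circ u\qquad\text{with}\quad u=u_1\otimes u_2\otimes u_3,\quad u_k\in\Aut(a)\;.
\end{equation*}

It remains to remove $u$. Let $K_k\subset\Aut(a^{\otimes 3})$ be the image of $\Aut(a)$ acting on the $k$-th factor. Conjugation by $u$ preserves each $K_k$, while conjugation by $\sigma_2^{-1}\sigma_1$ permutes them cyclically. Hence $K_1=K_2=K_3$, and $u\in K_1$. So $u$ commutes with $\sigma_2$, and therefore $\sigma_1$ commutes with $\sigma_2$. The braid relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ now gives $\sigma_1=\sigma_2$.
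\end{proof}

\section{Constructing finite models}\label{sec-models}

In this section we prove the existence results. Proposition \ref{pro-low} combines the Yoneda embedding with a version of the fundamental $n$-fold groupoid of Blanc and Paoli \cite{BP}. Proposition \ref{pro-symmetric} is an explicit construction for symmetric monoidal categories.

\subsection{The functor $\Pi_m$}

A Kan complex is \emph{homotopy discrete} if its components are contractible. A category object $\clG$ in simplicial sets is \emph{admissible} if $\clG_0$ is a homotopy discrete Kan complex and the source and target maps are Kan fibrations. The maps
\begin{equation}\label{eq-adm}
 \clG_k\rw\clG_1\times_{\pi_0\clG_0}\cdots\times_{\pi_0\clG_0}\clG_1
\end{equation}
are then weak equivalences of Kan complexes, so $\clG$ presents an $\infty$-category.

A category enriched in Kan complexes is admissible. For a Kan complex $K$, let $E_kK$ be the $(k+1)$-fold fibre power of the path fibration $K_0\times_KK^{\Delta^1}\rw K$, where $K_0$ is the set of vertices. Then $EK$ is admissible, and it presents the $\infty$-groupoid $K$. Define $m$-simplicial sets $\Pi_mK$ by
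\begin{equation*}
 \Pi_0K=\pi_0K,\qquad(\Pi_{m+1}K)_k=\Pi_m(E_kK)\;.
\end{equation*}
This is the construction of \cite{BP} with path spaces in place of d\'ecalage. If $K$ is finite in each degree then so are all $E_kK$, and hence $\Pi_mK$ is finite.

\begin{lemma}\label{lem-Pi}
For each $m\geq 0$ the following hold.
\begin{itemize}
\item[a)] $\Pi_m$ preserves coproducts, the terminal object, and pullbacks of two Kan fibrations over a homotopy discrete base.
\item[b)] $\Pi_mK\in\catwg{m}$, and $R\Pi_mK$ is naturally the $m$-truncation of $K$. If $m\geq 1$ then $\p{m}\Pi_mK=\Pi_{m-1}K$. If $K$ is homotopy discrete then $\Pi_mK\in\cathd{m}$.
\item[c)] If $\clG$ is admissible then $\Pi_m\clG\in\catwg{m+1}$, and $R\Pi_m\clG$ is naturally obtained from the $\infty$-category presented by $\clG$ by $m$-truncating its mapping spaces.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) holds for $m=0$, since a pullback of fibrations over a contractible base is equivalent to the product. It follows for all $m$ by induction, because each $E_k$ preserves coproducts, these limits, Kan fibrations and homotopy discreteness.

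We prove b) and c) together by induction on $m$. For $m=0$, part b) is clear and $\Pi_0\clG$ is the homotopy category of $\clG$. Let $m\geq 1$.

b) The first two claims are c) at step $m-1$, applied to $EK$. For $m=1$ the other two hold because $\Pi_1K$ is the fundamental groupoid. For $m>1$ we have $\p{m}\Pi_mK=\Pi_{m-2}EK=\Pi_{m-1}K$. If $K$ is homotopy discrete, this object and all $\Pi_{m-1}E_kK$ lie in $\cathd{m-1}$, so $\Pi_mK\in\cathd{m}$.

c) The Segal maps of $\Pi_m\clG$ are isomorphisms by a). By b), each $\Pi_m\clG_k$ is in $\catwg{m}$, and $\Pi_m\clG_0$ is in $\cathd{m}$ with discretization $\pi_0\clG_0$. By a) the induced Segal maps are the images under $\Pi_m$ of the maps \eqref{eq-adm}. By b) they are inverted by $R$, so they are $m$-equivalences. Also $\p{m+1}\Pi_m\clG=\Pi_{m-1}\clG$ lies in $\catwg{m}$ by induction. Thus $\Pi_m\clG\in\catwg{m+1}$. Finally, by b), $R\Pi_m\clG$ is presented by the levelwise $m$-truncation of $\clG$.
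\end{proof}

\begin{proposition}\label{pro-low}
Every finite $(n,1)$-category has a finite model, and so does every finite weak $2$-category.
\end{proposition}
\begin{proof}
Present a finite $(n,1)$-category by a minimal quasi-category $C$. By \cite[Proposition 2.3.4.18]{HTT}, its simplices of dimension greater than $n$ are determined by their boundaries. By minimality, the $k$-simplices with a given boundary correspond to the components of a fibre of
\begin{equation*}
 \Fun(\Delta^k,C)^{\simeq}\rw\Fun(\partial\Delta^k,C)^{\simeq}\;.
\end{equation*}
Both spaces are finite homotopy limits of copies of $C^\simeq$ and $\Fun(\Delta^1,C)^\simeq$. Hence they, and the fibres, have finitely many components and finite homotopy groups. By induction on $k$, the simplicial set $C$ is finite in each degree.

Let $\clG$ be the simplicial category with the same objects as $C$ and with
\begin{equation*}
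 \clG(x,y)=\Map_C(C_{/x},C_{/y})\;.
\end{equation*}
It is enriched in Kan complexes, because $C_{/y}\rw C$ is a right fibration. It presents $C$ by the Yoneda lemma \cite[Propositions 5.1.1.1 and 5.1.3.1]{HTT}. A map $\Delta^k\times C_{/x}\rw C_{/y}$ over $C$ is determined by its restriction to the $n$-skeleton, so $\clG(x,y)$ is finite in each degree. By Lemma \ref{lem-Pi} c), $\Pi_{n-1}\clG$ is a finite model of $C$.

A finite weak $2$-category is presented by a bicategory $C$ with finitely many cells. The representable pseudo-functors $C^{op}\rw\Cat$, with the pseudo-natural transformations and modifications between them, form a strict $2$-category biequivalent to $C$ \cite[\S 1]{GPS}. It is finite, since each of its cells consists of finitely many functors and transformations between finite categories. A strict $2$-category is an object of $\catwg{2}$.
\end{proof}

\subsection{Symmetric monoidal categories}

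\begin{proposition}\label{pro-symmetric}
Let $\clB$ be a symmetric monoidal category which is equivalent to a finite category, and all of whose objects are abelian. Then $B^2\clB$ has a finite model in $\catwg{3}$.
\end{proposition}
\begin{proof}
Fix an object $a$ and write $a^k=a^{\otimes k}$. For $k\geq 2$ the even permutations act trivially on $a^k$, and all odd permutations act by the same involution, which we denote by $-1$.

Since $p\clB$ is a finite monoid, there are an even integer $e>0$ and an isomorphism $g:a^e\rw a^{2e}$. For $k\geq e+2$ put $g_k=g\otimes 1:a^k\rw a^{k+e}$. This commutes with $-1$, as one sees by transposing the last two factors. By naturality,
\begin{equation*}
 c_{a^{k+e},a}\circ(g_k\otimes 1)=(1\otimes g_k)\circ c_{a^k,a}\;,
\end{equation*}
and both symmetries here equal $(-1)^k$. Hence $1\otimes g_k=g_{k+1}=g_k\otimes 1$.

Let $M=\{0,\ldots,2e+1\}$, with sum $\oplus$, be the quotient of the monoid $\mathbb N$ which identifies $k$ with $k+e$ for $k\geq e+2$. The quotient map preserves parity. Composites of the $g_k^{-1}$ give isomorphisms
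\begin{equation*}
 \psi_{m,n}:a^m\otimes a^n\rw a^{m\oplus n}\qquad(m,n\in M)\;.
\end{equation*}
By the previous paragraph they are associative and commute with $-1$.

We define a finite double category $D_a$ with one object, only the identity vertical edge, and the group $\bZ/2$ of horizontal edges. Its squares are the triples $(x,m,t)\in\bZ/2\times M\times\bZ/2$ such that $t=0$ unless $m=1$. Such a square has bottom $x$, top $x+m$ and label $a^m$. We call $m$ its weight. The compositions are
\begin{equation}\label{eq-sign}
\begin{split}
 (x,m,t)\vc(x+m,n,u)&=(x,\;m\oplus n,\;t+u),\\
 (x,m,t)\hc(y,n,u)&=(x+y,\;m\oplus n,\;t+u+my),
\end{split}
\end{equation}
with the following proviso. If $m+n\leq 1$ we use the formulas as they stand, and $\nu$ or $\mu$ is the identity. If $m+n\geq 2$ we reset the last coordinate $w$ of the result to $0$, and $\nu$ or $\mu$ is $(-1)^w\psi_{m,n}$.

To check the axioms, consider an iterated composite, and let $w$ be its last coordinate computed from \eqref{eq-sign} without any resetting. If the total weight is at most $1$, then $w$ is the actual last coordinate. Otherwise the actual last coordinate is $0$, and the signs produced along the way multiply to $(-1)^w$. Both formulas \eqref{eq-sign} are associative, which gives the associativity of the compositions and of $\mu$ and $\nu$. For a $(2,2)$-grid with weights $m,n$ in the lower row and $m',n'$ in the upper row, the two values of $w$ differ by $nm'$. This vanishes when the total weight is at most $1$, which gives the interchange law. It also gives Definition \ref{def-label} b), since $c_{a^n,a^{m'}}$ is a permutation of sign $(-1)^{nm'}$. The squares of weight $0$ provide the identities.

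Let $D$ be the product of the $D_a$ over representatives $a$ of the isomorphism classes of objects of $\clB$. Since $\clB$ is symmetric, the tensor product of the labellings of the $D_a$ is a labelling $\phi$ of $D$. It is full, because in each $D_a$ every matrix of weights is realized by a grid. Identity squares have label $I$, and $\mu$ and $\nu$ are identities when one argument is an identity for that composition or both arguments have weight $0$.

We now make $D$ into a triple category $X$. The morphisms from a square $s$ to a square $t$ are the morphisms $\phi s\rw\phi t$ of $\clB$, and there is exactly one morphism between any two horizontal edges. On morphisms of squares we put
\begin{equation*}
 f\hc f'=\mu\circ(f\otimes f')\circ\mu^{-1},\qquad f\vc f'=\nu\circ(f\otimes f')\circ\nu^{-1}\;,
\end{equation*}
with units given by $1_I$. Associativity and interchange follow from Definition \ref{def-label} and the naturality of $c$.

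Then $X$ is finite, $X_0$ is a point, and each $X_{k,0}$ is an equivalence relation with one class. By fullness each $X_{k,l}\rw\clB^{kl}$ is an equivalence. So $X_k=X_1^{\,k}$ lies in $\catwg{2}$, and $\p{3}X$ is the double nerve of the commutative monoid $p\clB$. Thus $X\in\catwg{3}$. It is a special bisimplicial category corresponding to $\clB$, so $RX\simeq B^2\clB$.
\end{proof}

\section{Rigidifying finite weak $n$-categories}\label{sec-main}

In this section we combine the obstruction of Section \ref{sec-EH} with the constructions of Section \ref{sec-models} to obtain the main results.

\begin{theorem}\label{the-main}
Let $n\geq 3$, and let $\clC$ be a weak $n$-category which has a model $X\in\catwg{n}$ with $X_0$ and $X_{1,0}$ finite. Then for every object $x$ of $\clC$ and every object $a$ of $\clB(\clC,x)$,
\begin{equation*}
 c_{a,a}\otimes 1_a=1_a\otimes c_{a,a}\;.
\end{equation*}
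\end{theorem}
\begin{proof}
By Proposition \ref{pro-double} there is a double category with finitely many edges and a full labelling in $\clB(\clC,x)$. The result follows from Theorem \ref{the-EH}.
\end{proof}

\begin{example}\label{ex-sets}
Let $\clF$ be the groupoid with objects $0,1,2,3,\infty$, where $k\leq 3$ has automorphism group $\Sigma_k$, the object $\infty$ has trivial automorphism group, and there are no other morphisms. It is obtained from the groupoid of finite sets by collapsing all sets with at least four elements to $\infty$, and disjoint union makes it symmetric monoidal. It has eleven morphisms. The object $1$ is not abelian, since $(12)\neq(23)$ in $\Sigma_3$. So $B^2\clF$ is a finite $(3,2)$-category which has no finite model in $\catwg{n}$, for any $n\geq 3$.
\end{example}

\begin{example}
Suppose that $\clB(\clC,x)$ is a nonzero additive category with biadditive tensor product. For $a=I\oplus I$ the morphisms $\sigma_1$ and $\sigma_2$ are distinct permutation matrices. So in every model $X$ of $\clC$, either $X_0$ or $X_{1,0}$ is infinite. This applies to the double delooping of any braided fusion category, although it has only one object and one $1$-cell up to equivalence.
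\end{example}

\begin{theorem}\label{the-dichotomy}
Let $n\geq 1$ and $0\leq r\leq n$. Every finite $(n,r)$-category has a finite model in $\catwg{n}$ if and only if $n\leq 2$ or $r\leq 1$.
\end{theorem}
\begin{proof}
If $n\leq 2$ or $r\leq 1$, apply Proposition \ref{pro-low}. If $n\geq 3$ and $r\geq 2$, then $B^2\clF$ is a finite $(n,r)$-category, and it has no finite model by Example \ref{ex-sets}.
\end{proof}

\begin{theorem}\label{the-symmetric}
For a finite symmetric monoidal category $\clB$ the following are equivalent.
\begin{itemize}
\item[a)] $B^2\clB$ has a finite model in $\catwg{3}$.
\item[b)] For some $n\geq 3$, $B^2\clB$ has a model $X\in\catwg{n}$ with $X_0$ and $X_{1,0}$ finite.
\item[c)] For every object $a$, the cyclic permutation of $a^{\otimes 3}$ is the identity.
\end{itemize}
\end{theorem}
\begin{proof}
Clearly a) implies b). Since $\sigma_2^{-1}\sigma_1$ is a cyclic permutation, c) says that all objects are abelian. So b) implies c) by Theorem \ref{the-main}, and c) implies a) by Proposition \ref{pro-symmetric}.
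\end{proof}

\begin{remark}
The conclusion of Theorem \ref{the-main} cannot be strengthened to $c_{a,a}^2=1$. Indeed, the double delooping of any finite braided $2$-group is a finite $3$-groupoid, so it has a finite model by Theorem \ref{the-dichotomy}. We do not claim that \eqref{eq-abelian} is sufficient for the existence of a finite model outside the cases of Theorems \ref{the-dichotomy} and \ref{the-symmetric}.
\end{remark}

\begin{corollary}
For each $n\geq 3$ there is a finite Tamsamani $n$-category which is not connected to any finite object of $\catwg{n}$ by a zigzag of $n$-equivalences in $\tawg{n}$. In particular, no rigidification functor $\tawg{n}\rw\catwg{n}$ preserves finite objects.
\end{corollary}
\begin{proof}
Segal's construction \cite{Se} associates to $\clF$ a special $\Gamma$-category whose values are finite categories and whose value at a point is terminal. Evaluate it on the bisimplicial pointed set $(k,l)\mapsto S^1_k\wedge S^1_l$. The result is a finite object $Y\in\ta{3}$ with $RY\simeq B^2\clF$. We regard it as an object of $\ta{n}$ with only identity cells above dimension $3$. Since $R$ inverts $n$-equivalences, any object of $\catwg{n}$ connected to $Y$ by a zigzag of them is a model of $B^2\clF$. It is infinite by Example \ref{ex-sets}.
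\end{proof}

\end{document}
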